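\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{quest}[theo]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Distances in orbits of dual symplectic transvections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $S$ of vectors in a space $X$ with an alternating form defines a group
of symplectic transvections, whose orbits on $X^*$ were determined by
Sj\"ostrand. We ask how many generators it takes to get from one point of an
orbit to another. Over the two-element field this is the number of moves
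needed in the lit-only sigma game, and we find the worst case exactly. On
graphs with $n$ vertices it is $\binom n2+1$ if $n\equiv2\pmod4$ and
$\binom n2$ otherwise. On graphs of rank $r$ it is $\binom{r+1}2$. Over every
other field the answer is linear: $2\dim\Span S$ generators suffice, whether
or not $S$ spans $X$, and this bound is attained.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $X$ is a vector space of finite dimension over a field $K$, and
$\omega$ is an alternating bilinear form on $X$, which may be degenerate. We
write $\omega(x)$ for the linear form $\omega(x,\cdot)$. A subset
$S\subseteq X$ gives rise to the transvections
\[
T_{s,k}(x)=x+k\omega(x,s)s\qquad(s\in S,\ k\in K\setminus\{0\})
\]
and to a graph $G(S)$ on $S$, in which $s$ and $t$ are adjacent when
$\omega(s,t)\ne0$. The maps
\[
\alpha\mapsto\alpha\circ T_{s,k}=\alpha-k\alpha(s)\omega(s)
\]
generate a group $\Gamma_S^*$ acting on $X^*$. We call the elements of $X^*$
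\emph{positions} and say that $s$ is \emph{lit} at $\alpha$ if
$\alpha(s)\ne0$. A \emph{move} consists of \emph{playing} a lit vertex $s$,
that is, adding a nonzero multiple of $\omega(s)$ to the position. The played
vertex stays lit, so moves are reversible. For $K=\F_2$ this is the
\emph{lit-only sigma game} on $G(S)$.

The orbits of $\Gamma_S^*$ are known.

\begin{theo}[Sj\"ostrand \cite{Sj}]\label{th:sj}
Let $K\ne\F_2$, let $S$ span $X$, and let $G(S)$ be connected. Nonzero
positions $\alpha,\beta$ share an orbit exactly when
$\beta-\alpha\in\im\omega$.
\end{theo}

Two further theorems in \cite{Sj} give the orbits for $K=\F_2$. There a
counting invariant enters if $G(S)$ is the line graph of a multigraph, and a
quadratic form enters if it is not. These results say when a sequence of moves
from $\alpha$ to $\beta$ exists, but not how long it has to be. Let
$\dist(\alpha,\beta)$ be the least length of such a sequence.

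\begin{quest}\label{qu}
How large can $\dist(\alpha,\beta)$ be for $\alpha$ and $\beta$ in the same
orbit?
\end{quest}

Section~\ref{sec:prev} discusses earlier work, Section~\ref{sec:main} states
our answers, and Section~\ref{sec:tools} fixes notation. Fields other than
$\F_2$ are treated in Section~\ref{sec:large}. For $\F_2$, we deal with line
graphs in Section~\ref{sec:line}, with the other nondegenerate graphs in
Section~\ref{sec:core}, and with degenerate ones in Section~\ref{sec:deg}.
Section~\ref{sec:ex} shows that the bounds are attained.

\section{Previous work}\label{sec:prev}
Orbits of symplectic transvection groups on $X$ were found by Brown and
Humphries \cite{BH}, Janssen \cite{Ja}, Shapiro, Shapiro, Vainshtein and
Zelevinsky \cite{SSVZ}, and Seven \cite{Se}. Before \cite{Sj}, the lit-only
sigma game had been analysed on line graphs by Wu \cite{Wu}, on graphs with an
induced path through all vertices but one by Huang and Weng \cite{HW}, and on
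nondegenerate graphs by Huang \cite{Hu}. More recently, Gargiulo, Herringer
and Zeier \cite{GHZ} classified the orbits over $\F_2$ for arbitrary connected
generating sets and gave a polynomial-time orbit test. In their language the
orbits are the components of the commutator graph of a set of Pauli strings.

The closest quantitative results concern Cayley graphs. Building on work of
Halasi \cite{Ha} and of Garonzi, Halasi and Somlai \cite{GHS}, Eberhard
\cite{Eb} proved that an irreducible classical group of dimension $n$ over
$\F_q$ has diameter at most $(n\log q)^{O(1)}$ with respect to any generating
set of transvections. This bounds distances in the orbits of those groups,
with an unspecified exponent. We know of no earlier sharp answer to
Question~\ref{qu}.

We take the passage to an affine action (Section~\ref{sec:large}) and the
division into cases from \cite{Sj}. The description of the game on a line
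graph by sets of vertices (Section~\ref{sec:line}) comes from \cite{Wu,Sj}.
The only substantial result used without proof is Theorem~\ref{th:cuypers}.

\section{Main results}\label{sec:main}
The first result adds a bound to Theorem~\ref{th:sj} and drops the assumption
that $S$ spans $X$.

\begin{theo}\label{th:A}
Let $K\ne\F_2$, let $G(S)$ be connected, and put $n=\dim\Span S$. Let
$\alpha$ and $\beta$ be positions, each with at least one lit vertex. They
share an orbit if and only if $\beta-\alpha\in\omega(\Span S)$, and in that
case
\[
\dist(\alpha,\beta)\le 2n.
\]
If $S$ spans $X$ and $|K|\ge5$, then $\dist(\alpha,\beta)\le2n-1$. Over every
$K\ne\F_2$, the distance $2n$ occurs for each odd $n\ge3$, and the distance
$2n-1$ occurs with $S$ spanning $X$ for each even $n\ge2$.
\end{theo}

The second result, which is the main one, answers Question~\ref{qu} exactly
for the lit-only sigma game. It assumes neither that $G(S)$ is connected nor
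that $S$ is linearly independent.

\begin{theo}\label{th:B}
Let $K=\F_2$, let $S$ be a spanning subset of $X$ with $n$ elements, and let
$r$ be the rank of $\omega$. Any two positions $\alpha,\beta$ in the same
orbit satisfy
\[
\dist(\alpha,\beta)\le\binom{r+1}2
\qquad\text{and}\qquad
\dist(\alpha,\beta)\le
\begin{cases}\binom n2+1&\text{if }n\equiv2\pmod4,\\[2pt]
\binom n2&\text{otherwise.}\end{cases}
\]
The first bound is attained for every even $r\ge2$ and the second for every
$n\ge2$, in each case with $G(S)$ a tree.
\end{theo}

\begin{remark}
In Theorem~\ref{th:A}, the examples with distance $2n$ have $S$ not spanning
$X$. For spanning $S$ we obtain the exact maximum only when $n$ is even and
$|K|\ge5$. For even $n$ over $\F_3$ and $\F_4$ we do not decide between $2n-1$
and $2n$.
\end{remark}

\section{Tools and notation}\label{sec:tools}
\subsection{Paths}
If the first vertex of an induced path is its only lit vertex, then its
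vertices can be played in order, since each move lights the next one. We call
this \emph{playing the path}. It applies in particular to a shortest path from
the set of lit vertices to any other set.

\subsection{Graphs over $\F_2$}
For $K=\F_2$ and spanning $S$, a position is determined by its values on $S$,
and $r$ is the rank of the adjacency matrix of $G(S)$. To prove
Theorem~\ref{th:B} we may therefore start from a finite simple graph $G$ and
let $X$ have the vertices of $G$ as a basis. Subgraphs are always induced. Let
$Q$ be the quadratic form with $Q(s)=1$ on vertices and
$Q(x+y)=Q(x)+Q(y)+\omega(x,y)$.

If $G$ is nondegenerate, it has an even number of vertices, and we identify
$u\in X$ with the position $\omega(u)$. Then $s$ is lit at $u$ when
$\omega(u,s)=1$, playing $s$ gives $u+s$, and moves preserve $Q$. We write
$s^*$ for the position whose only lit vertex is $s$.

The \emph{line graph} of a loopless multigraph has the edges as its vertices,
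two of them being adjacent when they share exactly one endpoint. A connected
graph that is not a line graph in this sense is of \emph{orthogonal type}.
This is equivalent to the definition in \cite{Sj}. A \emph{core} is a
nondegenerate graph of orthogonal type. Subgraphs of line graphs are line
graphs, so a connected graph containing a core is of orthogonal type. The
converse is due to Cuypers \cite[Th.~1.1]{Cu} and rests on work of Seven
\cite{Se}; see also \cite[Sec.~3]{Sj}.

\begin{theo}[Seven, Cuypers]\label{th:cuypers}
Every graph of orthogonal type contains a core with six vertices.
\end{theo}

\subsection{Tokens}
Suppose that $b$ of the $N$ vertices of a tree carry a token. The other
vertices are \emph{holes}, and a \emph{slide} moves a token to an adjacent
hole. To \emph{fill} a hole is to slide a nearest token onto it. The path used
avoids the other tokens, so this takes at most $N-b$ slides.

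\begin{lemma}\label{lm:slide}
Any set of $b$ tokens can be turned into any other in at most $b(N-b)$ slides.
\end{lemma}
\begin{proof}
If the two sets agree at some leaf, delete it and use induction. Otherwise
fill a leaf in the set where it is a hole, and then delete it. The total is at
most $(N-b)+(b-1)(N-b)$.
\end{proof}

\section{The case $K\ne\F_2$}\label{sec:large}
Let $B\subseteq S$ be linearly independent with $G(B)$ connected, and fix any
$\alpha\in X^*$. A vector $x\in\Span B=K^B$ represents the position
$\alpha+\omega(x)$. Put $\ell_s(x)=\alpha(s)+\omega(x,s)$. This affine
function involves exactly the coordinates at the neighbours of $s$.

A \emph{step at $s$} resets the coordinate $x_s$ to some value. It is
\emph{trivial} if the value is unchanged, and \emph{legal} if it is trivial or
$\ell_s(x)\ne0$. Thus a nontrivial legal step is a move. With the other
coordinates fixed, a step at a neighbour of $b$ is illegal for at most one
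value of $x_b$.

\begin{prop}\label{pr:steps}
Let $n=|B|$, $b\in B$ and $x,y\in K^B$.
\begin{enumerate}
\item[(a)] There is a sequence of at most $2n-1$ steps from $x$ to $y$ whose
first and last steps are at $b$ and whose other steps are legal.
\item[(b)] Let $P$ be the vertex set of a path ending at $b$, and let
$c_v\in K$ for $v\in P$. There are a vector $z$, equal to $x$ outside $P$ and
with $z_v\ne c_v$ on $P$, and a sequence of at most $2n-|P|$ steps from $z$ to
$y$ whose last step is at $b$ and whose other steps are legal. If $|K|\ge5$
and $P\ne B$, one step fewer suffices.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $n$, for all $\alpha$ at once. The case $n=1$ is clear.
Name the components of $G(B)-b$ as $C_0,C_1,\dots,C_k$. In (a) the numbering
is arbitrary. In (b), $C_0$ is the component containing $P\setminus\{b\}$, and
it is absent if $P=\{b\}$. Choose a neighbour $u_i\in C_i$ of $b$, where in
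(b) $u_0$ precedes $b$ on $P$.

For $t\in K$, freeze the coordinate at $b$ to $t$ and apply the induction
hypothesis to $C_i$ and $u_i$. We use (b) for $C_0$ when proving (b), and (a)
in all other cases. This gives sequences $\sigma_i(t)$. Let $f_i$ and $g_i$ be
the values of the coordinate at $b$ for which $\ell_{u_i}$ vanishes when $C_i$
has the coordinates of $x$ and of $y$, respectively. They do not depend on
$t$. The last step of $\sigma_i(t)$ is legal at every value but $g_i$. If
$\sigma_i(t)$ comes from (a), its first step is legal at every value but
$f_i$.

In (b) put $c=c_b$. In (a) put $c=f_0$, and begin with a step at $b$ to a
value other than $c$, followed by the first step of $\sigma_0$, which we then
delete from $\sigma_0$. Both parts now reduce to one task. We may start with
any value other than $c$ at $b$, and we must run a sequence $\sigma_i$ for
each $i$ legally, with at most $k$ extra legal steps. A final step at $b$ to
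$y_b$ then gives the stated totals.

If some $\sigma_i(t)$ has no nontrivial step at a neighbour of $b$, it is
legal at every value and does not affect $\ell_b$. We run it at the start and
discard $C_i$. So assume that this does not happen.

Call $C_i$ \emph{clean at $t$} if $t\ne g_i$ and, when $i\ge1$, also
$t\ne f_i$. Then all of $\sigma_i(t)$ is legal at $t$. Its last nontrivial
step at a neighbour of $b$ is also legal at some $t'\ne t$, because $|K|\ge3$.
That step changes $\ell_b$, so $b$ is lit just before or just after it. Hence
a clean component can \emph{escort} a legal change at $b$ from $t$ to some
$t'\ne t$. By using its first such step, it can instead escort a change from
some $t'\neq t$ to $t$. We have four schedules.

\begin{enumerate}
\item[(S1)] Let $t\notin\{c,f_1,\dots,f_k\}$ and start at $t$. If $t$ differs
from all $g_i$, no extra step is needed. If some component is clean at $t$,
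one suffices: postpone the illegal last steps, run the clean component last,
let it escort a change to $t'$, and make the postponed steps.

\item[(S2)] Let $t=c$, and suppose that some component is clean at $c$. Start
at a value $t'$ from which it can escort a change to $c$. Make the first steps
that are illegal at $c$, run the clean component, and then run the rest. This
uses one extra step if $c$ differs from all $g_i$. If a second component is
clean at $c$, we can finish as in (S1), with two extra steps in all.

\item[(S3)] Suppose that $t$ differs from all $g_i$ and that
$t'\notin\{c,f_j,t\}$ for some $j\ge1$. Start at $t'$ and make the first steps
of the other components that are illegal at $t$. Replace $\sigma_j(t)$ by the
sequence from (b) for $P=\{u_j\}$, forbidding the value at $u_j$ that would
make $\ell_b$ vanish. Step to its initial vector, change $b$ to $t$, and run
everything that remains. This uses two extra steps.

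\item[(S4)] If $k\ge1$, choose $t'\notin\{c,f_1\}$, $t''\notin\{f_1,g_1\}$ and
$t\notin\{t',t''\}$. Let $b$ take the values $t',t,t''$ in turn. For $i\ne1$
run $\sigma_i(t)$ at $t$, moving an illegal first step to $t'$ and an illegal
last step to $t''$. Run $\sigma_1(t'')$ at $t''$. At the outset, insert a step
at $u_1$ to a value that makes $\ell_b$ nonzero at both changes; this excludes
at most two values. There are three extra steps.
\end{enumerate}

For $k=0$ use (S1) with $t\notin\{c,g_0\}$, and for $k\ge3$ use (S4).

Let $k=1$. If no component is clean at any $t\notin\{c,f_1\}$, then
$K=\{c,f_1,g_1\}$, and $g_0=g_1$ if $C_0$ is present. So either (S1) or (S2)
works with at most one extra step.

Let $k=2$. If some $t$ differs from all $g_i$, then either (S3) applies, or
$K=\{c,f_j,t\}$ for both $j=1,2$ and (S1) applies. Otherwise
$K=\{g_0,g_1,g_2\}$, so each $t$ differs from two of the $g_i$. Then (S1)
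applies unless $K=\{c,f_1,f_2\}$, in which case two components are clean at
$c$ and (S2) applies.

Finally let $|K|\ge5$. If $k\ge1$, then $k-1$ extra steps suffice: use (S1)
with $t\notin\{c,f_1,g_0,g_1\}$ for $k=1$, (S1) with
$t\notin\{c,f_1,f_2,g_1\}$ for $k=2$, (S3) for $k=3$, and (S4) for $k\ge4$.
Discarding a component $C_i$ with $i\ge1$ also saves a step. If $C_0$ was the
only component and $P\ne B$, the saving comes from the induction hypothesis.
\end{proof}

\begin{proof}[Proof of the criterion and the bounds in Theorem~\ref{th:A}]
The condition is clearly necessary. Suppose that $\beta-\alpha=\omega(y)$ with
$y\in\Span S$. Let $P=\{v_0,\dots,v_d\}$ be a shortest path from the vertices
lit at $\alpha$ to those lit at $\beta$.

The set $P$ is linearly independent. Indeed, applying $\alpha$ to a relation
kills the coefficient of $v_0$, and pairing with $v_0,v_1,\dots$ kills the
others in turn. Extend $P$ to a basis $B\subseteq S$ of $\Span S$ with $G(B)$
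connected. This can be done one vector at a time: if $S\not\subseteq\Span B$,
some edge of $G(S)$ leaves $\Span B$, and its outer end has a neighbour in
$B$.

Apply Proposition~\ref{pr:steps}(b) with $x=0$, $b=v_d$ and all $c_v=0$.
Playing $P$ takes us from $0$ to $z$ in $|P|$ moves. The last step of the
sequence from $z$ to $y$ is legal because $\beta(v_d)\ne0$. So
$\dist(\alpha,\beta)\le2n$, and we gain one if $|K|\ge5$ and $P\ne B$.

It remains to consider $P=B$ with $S$ spanning $X$. If $d=0$, use
Proposition~\ref{pr:steps}(a). Otherwise $\omega(y,v_i)\ne0$ exactly for
$i=0,d$, so $y$ has nonzero coordinates at $v_1,v_3,\dots$ and at
$v_{d-1},v_{d-3},\dots$. For odd $d$ these are all the coordinates. For even
$d$, the coordinates at $v_0,v_2,\dots$ are all zero or all nonzero, and we
can make them nonzero by adding a vector of $\ker\omega$. In both cases,
playing $P$ reaches $\beta$ in $n$ moves.
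\end{proof}

\section{The case $K=\F_2$ and $G$ is a line graph}\label{sec:line}
From here to the end of Section~\ref{sec:deg}, $K=\F_2$. Let $G$ be the line
graph of a connected multigraph $\Delta$ with $N$ vertices. For a sum $x$ of
edges, let $\partial x$ be its set of vertices of odd degree. Then, modulo $2$,
\begin{equation}\label{eq:boundary}
\omega(x,y)=|\partial x\cap\partial y|,\qquad Q(x)=|\partial x|/2.
\end{equation}
Every set of even size is some $\partial x$. Hence $r=N-1$ for odd $N$, and
$r=N-2$ for even $N$.

Fix a spanning tree of $\Delta$. Each position has a \emph{token set} $Y$ of
vertices of $\Delta$, unique up to complementation, such that a tree edge is
lit when exactly one of its ends is in $Y$. Call an edge outside the tree
\emph{twisted} if it violates this rule. Playing an edge toggles both its ends
in $Y$ and does not change the set of twisted edges. So an untwisted edge
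slides a token, and a twisted edge creates or removes two.

\begin{lemma}\label{lm:twist}
If there is a twisted edge, any two token sets whose sizes have the same
parity are joined by at most $\binom N2$ moves.
\end{lemma}
\begin{proof}
Let $f_1f_2$ be twisted. With $i\le N-2$ tokens, we can bring holes to $f_1$
and $f_2$ in at most $2i$ slides. If the tree path from $f_1$ to $f_2$ has at
least two holes, slide the outermost ones outwards. If not, extend that path
to a subtree with exactly two holes and use Lemma~\ref{lm:slide}. Thus we can
add two tokens in $2i+1=\binom{i+2}2-\binom i2$ moves.

Let $b$ be the size of the larger set. Raising the smaller set to size $b$ and
then sliding takes at most $\binom b2+b(N-b)\le\binom N2$ moves.
\end{proof}

\begin{prop}\label{pr:line}
On a connected line graph, every orbit has diameter at most $\binom{r+1}2$.
\end{prop}
\begin{proof}
An orbit has at most $2^r$ elements, which settles $r\le2$. So let $N\ge5$.
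With no twisted edge, Lemma~\ref{lm:slide} gives the bound
$N^2/4\le\binom{r+1}2$. Suppose that $f_1f_2$ is twisted. For odd $N$ use
Lemma~\ref{lm:twist}. For even $N$ we need the bound $\binom{N-1}2$.

If the tree has a leaf other than $f_1$ and $f_2$, complement one token set if
necessary so that the two agree at that leaf. Delete the leaf and apply
Lemma~\ref{lm:twist}.

Otherwise the tree is a path from $f_1$ to $f_2$. Sets of equal size are again
within $N^2/4$ moves. Adding two tokens to $i$ tokens now takes at most $i+1$
moves, so a smaller set can be raised to size $b$ in at most $b^2/4$ moves,
ending with tokens on $f_1$ and $f_2$. Match the tokens with their targets in
order along the path. Each has to travel at most $N-b$, and the two outer ones
together travel at most $N-b$. The total is at most
\[
\frac{b^2}4+(b-1)(N-b)\le\frac{(N+1)^2}3-N<\binom{N-1}2+1,
\]
as $N\ge6$.
\end{proof}

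\section{The case $K=\F_2$ and $G$ is a core}\label{sec:core}
We argue by induction, removing two vertices at a time. One pair of positions
may need an extra move, and we begin by identifying it.

\subsection{End vectors}
\begin{lemma}\label{lm:ends}
In a core $H$ with $m$ vertices, all distances between vertices are at most
$m-2$. If this distance occurs, then $H$ consists of a path
$v_0,\dots,v_{m-2}$ and a vertex $w$ with neighbourhood $\{v_i\}$ or
$\{v_{i-1},v_i,v_{i+1}\}$, where $i$ is even and $2\le i\le m-4$. Only $v_0$
and $v_{m-2}$ are then at distance $m-2$. Moreover
$\omega(v_0^*,v_{m-2}^*)=0$, and $Q(v_0^*)=Q(v_{m-2}^*)$ if and only if
$m\equiv2\pmod4$.
\end{lemma}
\begin{proof}
The first claim holds because $H$ is not a path. If $v_0,\dots,v_{m-2}$ is a
shortest path, the neighbours of the remaining vertex $w$ lie among three
consecutive vertices of it. We get a line graph if $w$ has two neighbours, or
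if its neighbourhood is $\{v_0\}$, $\{v_1\}$, $\{v_0,v_1,v_2\}$ or a mirror
image of one of these. This leaves the stated shapes, in which $w$ is within
distance $m-3$ of every vertex.

The vector $v_0+v_2+\dots+v_{m-2}$ is orthogonal to the path, hence not to
$w$, so $i$ is even. It follows that
$v_0^*+v_{m-2}^*=v_1+v_3+\dots+v_{m-3}$. This vector is orthogonal to $v_0^*$,
and its $Q$-value is $(m-2)/2$ modulo $2$.
\end{proof}

When they exist, we call $v_0^*$ and $v_{m-2}^*$ the \emph{end vectors} of
$H$. Put $\eps_H(x,y)=1$ if $x$ and $y$ are the two end vectors, and
$\eps_H(x,y)=0$ otherwise. The goal of this section is the following.

\begin{theo}\label{th:core}
If $G$ is a core with $n$ vertices and $x,y$ are nonzero positions with
$Q(x)=Q(y)$, then $\dist(x,y)\le\binom n2+\eps_G(x,y)$.
\end{theo}

Let $H$ be a core with $m$ vertices inside any graph $G$, and let $X_H$ be the
span of its vertices. For a position $u$ on $G$, let $u_H\in X_H$ be its
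restriction to $H$. Call $u$ \emph{awake} if $u_H\ne0$. For a vertex
$s\notin H$, let $s_H\in X_H$ be the position on $H$ whose lit vertices are
the neighbours of $s$. Playing $s$ adds $s_H$ to $u_H$.

If $u$ is awake and $s_H\ne0$, the \emph{direct route} from $u$ to $s$ is the
following sequence of moves. If $s$ is lit, play it. Otherwise play a shortest
path in $H$ from the lit vertices to the neighbours of $s$, and then play $s$.

\begin{lemma}\label{lm:direct}
A direct route has at most $m$ moves. If it has exactly $m$, then $u_H$ and
$s_H$ are the two end vectors, and the final position does not restrict to an
end vector.
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:ends} the path has at most $m-1$ vertices. If it has that
many, name it $v_0,\dots,v_{m-2}$. Then $u_H=v_0^*$ and $s_H=v_{m-2}^*$. The
final position restricts to $w^*$, since $w$ has an odd number of neighbours
on the path.
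\end{proof}

\begin{lemma}\label{lm:extend}
If $G$ is connected and its rank exceeds $m$, there are vertices $p,q\notin H$
such that $p_H\ne0$ and $H\cup\{p,q\}$ is a core.
\end{lemma}
\begin{proof}
The graph $H\cup\{p,q\}$ is nondegenerate when $\omega(p+p_H,q+q_H)=1$. If
some $q$ is at distance two from $H$, take a neighbour $p$ of $q$ adjacent to
$H$. Otherwise all vertices outside $H$ are adjacent to $H$, and the rank
condition provides a suitable pair.
\end{proof}

\subsection{Frames}
Let $G$ be nondegenerate. The next notion lets us use tokens although $G$ is
not a line graph. A \emph{frame} is a tree $T$ whose nodes are positions, such
that $\omega(t,t')=1$ for all distinct nodes, and such that $t+t'$ is a vertex
of $G$ for every edge $tt'$. This vertex is the \emph{label} of the edge. For
$u\in X$, define the token set
\[
Y(u)=\{t\in T:\omega(u,t)=1\}.
\]
A node $t$ has $Y(t)=T\setminus\{t\}$, and the label of $tt'$ has token set
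$\{t,t'\}$. So the labels are distinct and induce the line graph of $T$, and
playing a label is the same as sliding a token along its edge. For any vertex
$w$ of $G$, the set $Y(w)$ consists of the nodes at which $w$ is lit, and
playing $w$ toggles these nodes in the token set.

If $Y(w)=\{t\}$, then $t+w$ can be adjoined to the frame as a new leaf. In
particular, the positions visited when an induced path is played form a frame.

\begin{lemma}\label{lm:frame}
Let $G'\subseteq G$ be of orthogonal type with $k$ vertices. Let $T$ be a
frame with $N\ge2$ nodes, maximal among the frames with labels in $G'$, and
let $O$ be the set of the $k+1-N$ vertices of $G'$ that are not labels. Then
some $w\in O$ has $F:=Y(w)\ne\emptyset$, and each such $w$ satisfies $|F|\ge2$
and $N-|F|\le k-3$.
\end{lemma}
\begin{proof}
Since $G'$ is connected and not a line graph, some $w\in O$ is adjacent to a
label, and then $Y(w)\ne\emptyset$. Maximality excludes $|F|=1$. The last
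inequality can fail only if $N=k$ and $|F|=2$. But then $G'$ is the line graph
of $T$ with an extra edge joining the nodes of $F$.
\end{proof}

\subsection{Adding two vertices}\label{ssec:two}
In this subsection $G=H\cup\{p,q\}$ and $H$ are cores, with $n=m+2$ and $m$
vertices, and $p_H\ne0$. Then $X$ is the orthogonal sum of $X_H$ and
\[
\Pi=\{0,\ p^*,\ q^*,\ p^*+q^*\}.
\]
The component of a position in $\Pi$ is its \emph{slice}. Moves in $H$
preserve the slice. The component of $p$ in $\Pi$ is nonzero and orthogonal to
$p$, so playing $p$ adds $q^*$ to the slice. Likewise, playing $q$ adds $p^*$.

Let $s\in\{p,q\}$ with $s_H\ne0$. A \emph{crossing at $s$} is a sequence of
moves in $H\cup\{s\}$ that plays $s$ once and starts and ends at awake
positions. A direct route to $s$ is a crossing unless it ends in $\Pi$. In
that case we say that it \emph{fails}.

\begin{lemma}\label{lm:cross}
From every awake position $u$ there is a crossing at $s$ with at most $2m-3$
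moves.
\end{lemma}
\begin{proof}
We may assume that the direct route fails and ends at $t\in\Pi$. Read
backwards, it is the play of an induced path, so its positions form a frame.
Extend this to a maximal frame $T$ with labels in $H\cup\{s\}$, and take $w$
and $F$ from Lemma~\ref{lm:frame}. No vertex of $H$ is lit at $t$, so $t$ is a
leaf and $t\notin F$.

Walk in $T$ from $u$ to a nearest node $f_1\in F$, in at most $N-1-|F|$ moves,
and play $w$. The holes are now the nodes of $F\setminus\{f_1\}$. Slide the
hole $f_2$ nearest to $t$ onto $t$, in at most $N+1-|F|$ moves. The total is
at most $2(N-|F|)+1\le2m-3$.

The final position is $t+(f_1+f_2+w)$. It is awake, since $f_1+f_2$ is a sum
of labels in $H$, and $w\in H$ is not a label.
\end{proof}

\begin{lemma}\label{lm:both}
Suppose that $q_H\ne0$, that $u$ is awake in the slice $p^*+q^*$, and that the
direct routes from $u$ to $p$ and to $q$ both fail. Then either there is a
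crossing from $u$ with at most $m$ moves, or some frame contains $p^*$ and
$q^*$.
\end{lemma}
\begin{proof}
The route to $q$ is a frame $T_1$ from $u$ to $q^*$. The route to $p$ is a
frame $u=u_0,\dots,u_j=p^*$. Try to adjoin $u_1,u_2,\dots$ to $T_1$ in turn,
and consider $w=u_i+u_{i+1}$. If $w$ is already a label, then $u_{i+1}$ is
already a node. If $Y(w)=\{u_i\}$, then $u_{i+1}$ can be adjoined. So we get
the required frame, unless at some stage $w$ is not a label and is lit at a
node $f\ne u_i$. Every such $f$ lies in $T_1\setminus\{u_0,\dots,u_i,q^*\}$.

If $w=p$, walk from $u$ to $f$ and play $p$. This takes at most $m$ moves, and
it does not end at $p^*$, because $f\ne u_i$.

If $w\in H$, walk to $u_i$, play $w$, and slide the hole $f$ nearest to $q^*$
onto $q^*$. As in Lemma~\ref{lm:cross}, this is a crossing at $q$. It plays no
vertex twice, and it does not play the label of the edge preceding $f$ on
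$T_1$. So it has at most $m$ moves.
\end{proof}

Call $q$ \emph{pendant} if $q_H=0$. Then $p$ is its only neighbour and
$q=p^*$. Put
\[
t_1=q^*,\qquad
t_2=\begin{cases}p^*+q^*&\text{if $q$ is pendant,}\\ p^*&\text{otherwise.}
\end{cases}
\]
If $q$ is pendant, then $t_1,t_2,t_2+p$ form a frame. Call $G$ \emph{straight}
if $q$ is pendant and $p_H$ is an end vector of $H$.

\begin{lemma}\label{lm:fill}
Suppose that some frame contains $t_1$ and $t_2$, and let $y$ be awake in the
slice $0$. Then $y$ can be taken to an awake position $y'$ in the slice
$t_1+t_2$ in $M$ moves, so that the following holds, where $e=1$ if $y'_H$ is
an end vector of $H$ and $e=0$ otherwise.
\begin{enumerate}
\item[(a)] If $G$ is not straight, then $M\le2n-5$.
\item[(b)] If $G$ is straight, then $M+e\le2n-5+\eps_G(q^*,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ be a maximal frame containing $t_1$ and $t_2$. If $G$ is straight, say
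with $p_H=v_{m-2}^*$, we take for $T$ the positions obtained from $q^*$ by
playing $q,p,v_{m-2},\dots,v_0$. This path has $n$ nodes, and it is maximal
because $G$ is not a line graph. We use the notation of Lemma~\ref{lm:frame},
so $|O|=n+1-N$ and $N-|F|\le n-3$.

The node $t_1$ is a leaf of $T$, with label $q$, and $t_2$ is a leaf of
$T-t_1$, with label $p$. If $q$ is not pendant, $t_2$ is a leaf of $T$ too.
The subtree $T^\circ=T-t_1-t_2$ contains $Y(y)$ and all $Y(w)$ with $w\in O$.
We must reach a position $y'\ne t_1+t_2$ with tokens on $t_1$ and $t_2$. The
inequality certainly holds if a token remains in $T^\circ$. We always fill
$t_1$ first, and fill $t_2$ inside $T-t_1$. Let $j=|Y(y)|$.

\smallskip
\emph{Case 1: $j\ge3$.} Fill $t_1$ and $t_2$. Then $M\le2(N-3)\le2n-6$.

\smallskip
\emph{Case 2: $Y(y)=\{z_1,z_2\}$ and $y\ne z_1+z_2$.} Filling $t_1$ and $t_2$
gives $y'=y+z_1+z_2+t_1+t_2\ne t_1+t_2$. The nonzero vector $y+z_1+z_2$ is
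orthogonal to $T$, so $T$ does not span $X$. An even number of pairwise
nonorthogonal vectors has a nonsingular Gram matrix. Hence $N\le n-1$, and
$M\le2(N-2)\le2n-6$.

\smallskip
\emph{Case 3: $y=z_1+z_2$ with $z_1,z_2\in T^\circ$.} Let $d$ denote distance
in $T$. If $q$ is pendant, number the tokens so that $z_1$ is nearest to
$t_1$. If not, $p$ and $q$ play symmetric roles, and we arrange that
$d(z_1,t_1)$ is the least of the four distances $d(z_a,t_b)$. Then
$\eta:=d(z_1,t_1)-d(z_2,t_2)$ is at most $1$. It is at most $0$ if $q$ is not
pendant or $T$ is a path.

Take $w\in O$ and distinct nodes $f_1,f_2\in F=Y(w)$. Slide $z_1$ to $t_1$ and
$z_2$ to $f_1$. At the resulting position $t_1+f_1$ the vertex $w$ is lit.
Play it, and fill $t_2$ from a node $f\in F\setminus\{f_1\}$. We arrive at
$y'=t_1+t_2+(f_1+f+w)\ne t_1+t_2$, and
\[
M\le\eta+1+d(t_2,z_2)+d(z_2,f_1)+d(f_2,t_2).
\]
Let the subtree spanned by $t_2,z_2,f_1,f_2$ have $\rho\le N-2$ edges. After
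exchanging $f_1$ and $f_2$ if necessary, the closed tour through
$t_2,z_2,f_1,f_2$ uses each of these edges exactly twice. Thus
\[
M\le2\rho+\eta+1-d(f_1,f_2)\le2\rho+\eta.
\]
If $\rho\le n-3$, then $M\le2n-5$, and $M\le2n-6$ when $G$ is straight. This
settles $N\le n-1$. If $N=n$, then $|F|\ge3$, so we can achieve $\rho\le n-3$
whenever $T-t_1$ has a leaf other than $t_2$ and $z_2$.

Otherwise $T-t_1$ is a path from $t_2$ to $z_2$, and $\eta\le0$. Let $f_1$ be
the node of $F$ nearest to $z_2$, and $f_2$ the one nearest to $t_2$. Then
$d(f_1,f_2)\ge2$, so $M\le2n-5$. The tokens left in $T^\circ$ form a nonempty
set of inner nodes of that path. So at least two vertices of $H$ are lit, and
$e=0$.

\smallskip
\emph{Case 4: $j\le1$.} We need to create tokens. Let $u\ne0$ satisfy
$Y(u)\subseteq\{t_1\}$. No label other than $q$ is lit at $u$, and $u\ne q^*$
since $t_2\in Y(q^*)$. So some vertex of $O$ is lit. As $G$ is connected,
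there is a path inside $O$ from a lit vertex to a vertex $w$ with
$F=Y(w)\ne\emptyset$. Playing a shortest such path adds $F$ to the token set
in at most $|O|$ moves.

If $j=0$, create tokens and then fill $t_1$ and $t_2$. We get
\[
M\le|O|+2(N-|F|)\le2n-2-|F|\le2n-4.
\]
The vertex $w$ is lit when it has been played, and each filling toggles it. So
it is lit at $y'$. Hence $y'$ is awake, and $e=0$ if $G$ is straight.

If $j=1$, fill $t_1$, create tokens and fill $t_2$. A token remains in
$T^\circ$, and
\[
M\le(N-1)+|O|+(N-1-|F|)\le2n-4.
\]
If $G$ is straight, then $|F|\ge3$, and $F\ne T^\circ$ because $w$ has a
neighbour in $H$. So $y'$ has at least two tokens and two holes on the path
$T^\circ$, and again $e=0$.

It remains to examine $M=2n-4$, when all the estimates are equalities. The
first filling then passes through $t_2$, so $q$ is pendant. One of the
fillings is made with a single token and runs through the whole of $T$ or
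$T-t_1$, so $T$ is a path. The other filling shows that $F$ consists of the
$|F|$ nodes farthest from $t_1$. The creation plays all of $O$, and
$N-|F|=n-3$ means that $(|O|,|F|)$ is $(1,3)$ or $(2,2)$.

In both cases $G$ is a tree with three arms of lengths $1$, $2$ and $n-4$, and
$q$ is the tip of the last one. So $G$ is straight. By our choice of $T$ we
have $|F|=3$, and hence $j=1$. The token $z$ of $y$ is at the far end of $T$.
Since $w$ is lit at $y+z+t_1$ and $z\in F$, it is unlit at $y$. So the only
vertex lit at $y$ is the label farthest from $q$, and $\eps_G(q^*,y)=1$.
\end{proof}

\subsection{The induction}
\begin{lemma}\label{lm:six}
Theorem~\ref{th:core} holds for $n=6$.
\end{lemma}
\begin{proof}
Recall that a connected graph is the line graph of a tree exactly when it
contains no claw, no $K_4$ minus an edge, and no induced cycle of length at
least four. Our graph $G$ is not a $6$-cycle, so it has a connected subgraph
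$U=G-q$ that is not the line graph of a tree. By Theorem~\ref{th:cuypers}, $U$
is the line graph of a connected multigraph with five edges. As $U$ has rank
$4$, this multigraph has five vertices and a single cycle. The sum of the
edges of the cycle is $q^*$, and $Q(q^*)=0$ by \eqref{eq:boundary}.

Call $\omega(u,q^*)$ the \emph{level} of $u$. It changes exactly when $q$ is
played, and it is $1$ exactly when the restriction of $u$ to $U$ has a twisted
edge.

Suppose that $x$ and $y$ both have level $1$. Since five is odd, their token
sets can be chosen with the same parity. By Lemma~\ref{lm:twist}, ten moves
suffice to take $x$ to $y$ or $y+q^*$. The latter has the wrong $Q$-value, so
$\dist(x,y)\le10$.

If the levels differ, play a shortest path to $q$ from the position of level
$0$. This gives $\dist(x,y)\le5+10$. If $x=q^*$ and $y\ne x$ has level $0$, do
this from both positions. It takes one move from $x$ and at most
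$4+\eps_G(x,y)$ moves from $y$, which is enough.

Finally let $x$ and $y$ have level $0$ and differ from $q^*$. Let $p$ be an
edge of the cycle and put $W=U-p$, the nondegenerate line graph of a tree.
Playing a shortest path to $p$ in $U$ if necessary, we achieve $x+y\in X_W$ in
at most five moves. The restrictions $x_W$ and $y_W$ then have the same
$Q$-value. They are nonzero, since $U$ has a lit vertex and $p$ is untwisted.
So the token sets $\partial x_W$ and $\partial y_W$ have size $2$ or $4$, and
the sizes agree by \eqref{eq:boundary}. Six slides finish the job.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:core}]
Let $n\ge8$ and $x\ne y$. By Theorem~\ref{th:cuypers} and repeated use of
Lemma~\ref{lm:extend}, we can write $G=H\cup\{p,q\}$ as in
Section~\ref{ssec:two}. We shall take $x$ and $y$ to awake positions $x'$ and
$y'$ in a common slice, using $L$ moves in all, so that
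\begin{equation}\label{eq:goal}
L+\eps\le2m+1+\eps_G(x,y),\qquad\text{where }\eps=\eps_H(x'_H,y'_H).
\end{equation}
Then $Q(x'_H)=Q(y'_H)$, and the theorem follows by induction, since
$\binom m2+2m+1=\binom n2$.

\smallskip
\emph{Suppose that $q$ is not pendant.} A nonzero position in $\Pi$ is woken
by one move: play $p$ if it is lit, and $q$ otherwise. This leads to the slice
$p^*$ or $p^*+q^*$. Wake $x$ and $y$ if necessary. If at most one crossing now
makes the slices equal, Lemma~\ref{lm:cross} gives $L\le2+(2m-3)$, and we are
done. Otherwise the slices differ by $p^*+q^*$, and at most one waking move
has been made.

By Lemma~\ref{lm:direct}, \eqref{eq:goal} holds if we can finish with a direct
route that does not fail from one position, and a crossing of at most $m$
moves from the other. If the slices are $p^*$ and $q^*$, take both direct
routes into the slice $0$. They do not fail, since no move leads to the
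position $0$.

So suppose that $x$ is now in the slice $p^*+q^*$ and $y$ is in the slice $0$.
The direct routes from $y$ do not fail, because $p$ is unlit at $q^*$ and $q$
is unlit at $p^*$. Thus we are done if $x$ has a crossing with at most $m$
moves. If it has none, Lemmas~\ref{lm:both} and~\ref{lm:fill}(a) give
$L\le1+(2n-5)=2m$.

\smallskip
\emph{Suppose that $q$ is pendant.} The slices are linked in a row,
\[
0\ \overset{p}{\longleftrightarrow}\ q^*\ \overset{q}{\longleftrightarrow}\
p^*+q^*\ \overset{p}{\longleftrightarrow}\ p^*.
\]
In the two middle slices $q$ is always lit, and playing it keeps a position
awake. We wake $p^*$ and $p^*+q^*$ by playing $p$, and we wake $q^*$ by
playing $q$ and then $p$. The first of these positions arrives in the slice
$p^*+q^*$, and the other two in the slice $p^*$. We may assume that
$\{x,y\}\ne\{q^*,p^*+q^*\}$, as these are one move apart.

Unless the slices after waking are $0$ and $p^*$, at most one crossing at $p$
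and one move at $q$ make them equal. The waking moves and this move at $q$
number at most three together, so $L\le3+(2m-3)=2m$.

There remains the case where $y$ is in the slice $0$ and $x$, after waking, is
in the slice $p^*=t_1+t_2$. Apply Lemma~\ref{lm:fill}, noting that
$2n-5=2m-1$. If $x$ needed no waking, or only one move, \eqref{eq:goal} follows
at once. Otherwise $x=q^*$, $x'_H=p_H$ and $L=M+2$. If $G$ is not straight,
then $\eps=0$ and we use (a). If $G$ is straight, then $\eps\le e$ and we use
(b).
\end{proof}

\section{Handling degeneracy}\label{sec:deg}
\begin{prop}\label{pr:deg}
On a graph of orthogonal type, every orbit has diameter at most
$\binom{r+1}2$.
\end{prop}
\begin{proof}
By Theorem~\ref{th:cuypers} and Lemma~\ref{lm:extend}, $G$ contains a core $H$
with $m=r$ vertices. Each $p\notin H$ has $p+p_H\in\ker\omega$, and $p_H\ne0$
since $G$ is connected. An orbit lies in a coset of $\im\omega$, which we
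identify with $X_H$ by restriction.

If $c_p$ is the value of the position $0\in X_H$ at $p$, then the value of
$u\in X_H$ at $p$ is $c_p+\omega(u,p_H)$. So playing $p$ always changes $Q$ by
$Q(p_H)+c_p+1$. Call $p$ \emph{switching} if this change is $1$, that is, if
$Q(p_H)=c_p$.

Let $x\ne y$ be in the same orbit. By Theorem~\ref{th:core}, it suffices to
take them to nonzero vectors $x',y'$ with the same $Q$-value in $L$ moves,
where $L+\eps\le m$ and $\eps=\eps_H(x',y')$.

Suppose that $x$ and $y$ are nonzero. If their $Q$-values differ, there is a
switching vertex. Take the direct route to it from the vector with $Q=0$. It
ends at a vector with $Q=1$, which is nonzero, and Lemma~\ref{lm:direct} gives
$L+\eps\le m$.

Now let $x=0$. We spend one move on a vertex lit at $x$, choosing a switching
one if possible. We are done if the result has the same $Q$-value as $y$.
Otherwise we need a direct route to a switching vertex $p$ that ends at a
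nonzero vector and whose length $M$ satisfies $M+\eps\le m-1$. Put $a=p_H$.

\smallskip
\emph{The first move was switching.} Let $p$ be the vertex played. Then $x$
has become $a$, we have $Q(a)=1$ and $Q(y)=0$, and $p$ is lit at $u$ when
$\omega(u,a)=0$. Take the direct route from $y$, which ends at some $y'$ with
$Q(y')=1$. If $M=m$, then $y$ and $a$ are the end vectors. These are
orthogonal, so $p$ is lit at $y$ and $M=1$, a contradiction.

Suppose that $M=m-1$ and $\eps=1$. In the notation of Lemma~\ref{lm:ends}, let
$a=v_{m-2}^*$ and $y'=v_0^*$. If $w$ has neighbourhood $\{v_2\}$, then
$y'=v_1+w$, contradicting $Q(y')=1$. Otherwise $w$ is at distance less than
$m-3$ from $v_{m-2}$, so it is unlit at $y$. Up to an automorphism exchanging
$w$ and $v_i$, the path played is $v_1,\dots,v_{m-2}$. This lights $w$,
contradicting $y'=v_0^*$.

\smallskip
\emph{The first move was not switching.} Then $x$ has become some $x_1\ne0$
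with $Q(x_1)=0$, while $Q(y)=1$. A switching vertex $p$ exists, and it has
$Q(a)=c_p=0$. A direct route to $p$ ends at a vector $u$ with $\omega(u,a)=1$,
so $u\notin\{0,a\}$.

Try the route from $x_1$. It is good enough unless either $x_1$ and $a$ are
the two end vectors, or its result and $y$ are. In the first case both end
vectors have $Q=0$, and in the second both have $Q=1$. In these cases take the
route from $y$ instead. It has $M<m$, because $Q(y)\ne Q(a)$. If it had
$\eps=1$, then $x_1$ would be an end vector. We would then be in the first
case and the route would end at $a$, which is impossible.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem~\ref{th:B}]
Distance, rank and number of vertices are additive over the components of $G$,
and both bounds are superadditive. So let $G$ be connected. The first bound is
given by Propositions~\ref{pr:line} and~\ref{pr:deg}, and it implies the
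second if $n>r$.

Let $n=r$. If $G$ is a core, use Theorem~\ref{th:core}. By
Lemma~\ref{lm:ends}, the two end vectors can share an orbit only if
$n\equiv2\pmod4$. If $G$ is a line graph, the multigraph is a tree with $n+1$
vertices. Lemma~\ref{lm:slide} gives the bound $n(n+2)/4$, which is $2$ for
$n=2$ and at most $\binom n2$ for $n\ge4$.
\end{proof}

\section{Extremal examples}\label{sec:ex}
The examples below complete the proofs of Theorems~\ref{th:A} and~\ref{th:B}.

\subsection{Paths, for $K\ne\F_2$}
Let $S$ be linearly independent, with $G(S)$ a path $v_1,\dots,v_n$, inside a
nondegenerate space $X$. Let $v_1$ be the only vertex lit at $\alpha$. Since
$\omega$ is injective, the moves from $\alpha$ to $\beta=\alpha+\omega(y)$
must add up to $y$. Also, $v_{i+1}$ cannot be played before $v_i$ has been.

For even $n$ take $X=\Span S$ and $\beta=c\alpha$ with $c\ne0,1$. Then $y$ has
a nonzero coordinate at $v_n$, so $v_n$ is played. Every other vertex is
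played before that move and, by reversing time, also after it. So
$\dist(\alpha,\beta)\ge2n-1$.

For odd $n\ge3$, choose $y$ supported on $v_2,v_4,\dots,v_{n-1}$ so that $v_n$
is the only vertex lit at $\beta$. The last move is at $v_n$, so all vertices
are played, and those of odd index are played at least twice. Suppose that
$v_i$ with $i$ even is played only once. At that moment $v_{i+1}$ has not been
played yet. By reversing time, $v_{i-1}$ will not be played again, so its
moves so far add up to zero. Then $v_i$ is unlit, a contradiction. So
$\dist(\alpha,\beta)\ge2n$.

\subsection{The trees $D_n$, for $K=\F_2$ and odd $n\ge3$}
Let $\Delta$ be the path on $\{1,\dots,n\}$ with a second, twisted, edge
joining $1$ and $2$. Its line graph is a tree with $n$ vertices and rank
$n-1$. Each position in which the extra edge is twisted has a unique token set
$Y$ of even size, and these positions form one orbit by Lemma~\ref{lm:twist}.
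A move changes $\sum_{i\in Y}(i-1)$ by one. So $\emptyset$ and $\{2,\dots,n\}$
are at distance at least $\binom n2=\binom{r+1}2$.

\subsection{The trees $E_n$, for $K=\F_2$ and even $n$}
For $n=2$, the two positions with one lit vertex on a single edge are at
distance $2$. For $n\ge4$, take a path $e_1,\dots,e_{n-1}$ and a vertex $w$
adjacent to $e_3$. We use the classical coordinates for the Weyl group of type
$E_n$, reduced modulo $2$; compare \cite{HW}. To $Z\subseteq\{1,\dots,n\}$
assign the position in which $e_i$ is lit when exactly one of $i,i+1$ is in
$Z$, and $w$ is lit when $|Z\setminus\{1,2,3\}|$ is even. This is a bijection,
because $n-3$ is odd. Playing $e_i$ is a slide, and playing $w$ complements
$Z$ inside $\{1,2,3\}$.

Playing $w$ links size $4j+1$ with size $4j+2$, and size $4j+2$ with size
$4j+5$. So the orbit of $\{n\}$ consists of all $Z$ with
$|Z|\equiv1,2\pmod4$. Write $\Sigma Z$ for the sum of the elements of $Z$, and
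put
\[
\Phi(Z)=\begin{cases}
2-\Sigma Z&\text{if }|Z|=1,\\
\Sigma Z-8j&\text{if }|Z|=4j+1,\ j\ge1,\\
\Sigma Z-8j-1&\text{if }|Z|=4j+2,\ j\ge1\text{ and }1\in Z,\\
\Sigma Z-8j-3&\text{for all other $Z$ with }|Z|=4j+2.
\end{cases}
\]
A slide changes $\Phi$ by $\pm1$. So does each move at $w$, as one checks for
the four changes $\{1\}\to\{2,3\}$, $\{2\}\to\{1,3\}$, $\{3\}\to\{1,2\}$ and
$\emptyset\to\{1,2,3\}$ of $Z\cap\{1,2,3\}$. Hence differences of $\Phi$ are
lower bounds for distances. Finally,
\begin{align*}
\Phi(\{2,\dots,n\})-\Phi(\{n\})&=\tbinom n2+1&&\text{if }n\equiv2\pmod4,\\
\Phi(\{3,\dots,n\})-\Phi(\{n\})&=\tbinom n2&&\text{if }n\equiv0\pmod4.
\end{align*}

\end{document}
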